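\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sminus}{\smallsetminus}
\newtheorem{thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{CorO}{Corollary of Theorem 1}
\newtheorem*{CorT}{Corollary of Theorem 2}

\title{When a line must join the four components of a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when four disjoint knots can be moved by an isotopy so that no
line meets all of them. In $\R^3$ this is possible if and only if one knot
splits off, or some three can be separated from one another. In $\R P^3$
there is a further possibility: the knots may run along four fibers of a
Seifert fibration. We prove that there are no others, unless some knot
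splits from every pair of the remaining three. We also strengthen
J.~Viro's lower bound for the number of lines, replacing her determinant
of linking numbers by a mixed area of two convex sets.
\end{abstract}

\section{Introduction}

Call a line meeting each of four disjoint closed curves $C_1,\dots,C_4$
their \emph{transversal}. J.~Viro \cite{Vi} proved that, for oriented
curves in general position in $\R P^3$, the transversals which visit the
curves in this cyclic order can be given signs with sum
\begin{equation}\label{viro}
2\bigl(\lk(C_1,C_2)\lk(C_3,C_4)-\lk(C_2,C_3)\lk(C_4,C_1)\bigr).
\end{equation}
If this number is not zero, no isotopy removes all the transversals.

The number may vanish for every order, as it does for two Whitehead links
lying apart, or when all six linking numbers are equal. Below, the
condition on linking numbers is replaced by a necessary and sufficient
one. This is done for all links in $\R^3$, and for all links in $\R P^3$
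outside one special class.

Throughout, $C=C_1\cup C_2\cup C_3\cup C_4$ is a link of four smooth
connected curves, and $C_I=\bigcup_{i\in I}C_i$. We call $C$
\emph{evasive} if it is isotopic to a link without transversals. General
position is not assumed in Theorems \ref{T1} and \ref{T2}.

\subsection{In Projective 3--Space}

\textbf{Three Ways to Evade Lines.}
Each of the following conditions makes a link evasive (Lemma \ref{evade}).
\begin{itemize}
\item[(a)] One curve lies in a ball which misses the other three.
\item[(b)] Two curves lie in disjoint balls, both of which miss a third
curve. The fourth curve is arbitrary.
\item[(c)] The curves lie, one in each, in disjoint tubular neighborhoods
of four fibers of a Seifert fibration of $\R P^3$.
\end{itemize}

A link is \emph{split} if some embedded sphere in its complement has
components of the link on both sides. A curve $C_i$ is \emph{loose} if,
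for any two other curves $C_j$, $C_k$, some sphere separates $C_i$ from
$C_j\cup C_k$. This sphere may meet the fourth curve. The curve in (a) is
loose.

\begin{thm}[On Projective Links Without Transversals]\label{T1}
A four-component link in $\R P^3$ with no loose curve is evasive if and
only if it satisfies \textup{(b)} or \textup{(c)}.
\end{thm}

If $C_{12}$ and $C_{34}$ are non-split, then no curve is loose and (b)
fails. This gives the following.

\begin{CorO}
If $C_1\cup C_2$ and $C_3\cup C_4$ are non-split, then $C$ is evasive if
and only if it satisfies \textup{(c)}.
\end{CorO}

Up to numbering, the hypothesis of the corollary holds whenever
\eqref{viro} is not zero. It also holds whenever all four curves are
non-contractible. The links of four lines on a hyperboloid, shown to be
evasive in \cite{Vi}, are the simplest instances of (c).

\textbf{The Role of Loose Curves.}
The hypothesis of Theorem \ref{T1} cannot be omitted. Let $C_1$ be a line.
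Let $C_2$, $C_3$, $C_4$ form a closed chain of three thin rings running
once along a line skew to $C_1$, any two rings having linking number
$\pm1$. If the clasps are short, no plane through $C_1$ meets all three
rings, so there is no transversal. Conditions (a) and (b) clearly fail.
Under (c) we would have $\lk(C_i,C_j)=w_iw_j\lambda_{ij}$, where the $w_i$
are winding numbers and $\lambda_{ij}\ne0$ is the linking number of two
fibers. Here $w_1\ne0$ since $C_1$ is non-contractible, and $w_2\neq0$
since $\lk(C_2,C_3)\ne0$. But $\lk(C_1,C_2)=0$, so (c) fails too.

\subsection{In Affine 3--Space}

For affine links no extra hypothesis is needed.

\begin{thm}[On Affine Links Without Transversals]\label{T2}
A four-component link in $\R^3$, or in any smooth ball in $\R P^3$, is
evasive if and only if it satisfies \textup{(a)} or \textup{(b)}.
\end{thm}

\begin{CorT}
If $C_1\cup C_2$ and $C_3\cup C_4$ are disjoint non-split links in $\R^3$,
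then some line meets all four curves.
\end{CorT}

\textbf{Examples.}
Two Whitehead links have a transversal in every position. So does a link
in which every three curves form the Borromean rings, although no two of
its curves are linked. On the other hand, a Brunnian link of four
components satisfies (b) and is evasive.

\subsection{Counting the Lines}

Orient the curves. For $j=2,4$ and even integers $p,q$, consider
homotopies $S^1\times[0,1]\to\R P^3$, transversal to $C_j$, from the
$p$-fold curve $C_1$ to the $q$-fold curve $C_3$. Let $n_j(p,q)$ be the
least number of points in the preimage of $C_j$ under such a homotopy.
Put
$$\Pi_j=\{(\xi,\eta)\in\R^2\mid p\xi-q\eta\le n_j(p,q)
\text{ for all even }p,q\}.$$
This is a compact convex set, symmetric about $0$, and it is an isotopy
invariant of the link. The \emph{mixed area} of two convex sets is
$$\mathcal V(\Pi,\Pi')=
\tfrac12\bigl(\area(\Pi+\Pi')-\area\Pi-\area\Pi'\bigr).$$
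It is monotone and additive in each argument.

General position will mean that each transversal meets each curve once,
without tangency, and is a transverse intersection point of the four
hypersurfaces formed by the lines meeting the $C_i$.

\begin{thm}[On the Number of Transversals]\label{T3}
A link in general position in $\R P^3$ has at least
$\mathcal V(\Pi_2,\Pi_4)$ transversals which visit $C_1$, $C_2$, $C_3$,
$C_4$ in this cyclic order.
\end{thm}

\textbf{Comparison with Linking Numbers.}
Counting preimages with signs shows that $\Pi_j$ contains
$v_j=(\lk(C_1,C_j),\lk(C_3,C_j))$. The mixed area of the segments
$[-v_2,v_2]$ and $[-v_4,v_4]$ is $2|\det(v_2,v_4)|$, the absolute value of
\eqref{viro}. So Theorem \ref{T3} contains Viro's bound.

The gain can be arbitrarily large. Let $C_2$ and $C_4$ be knots of genera
$g,g'\ge1$ in disjoint balls, and let $C_1$ and $C_3$ be their respective
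zero-framed longitudes. All linking numbers vanish. Collapse the
complement of the first ball to a point. A homotopy meeting $C_2$ in $n$
points then gives a singular planar surface of Euler characteristic $1-n$
in the exterior of $C_2$, homologous to $p$ Seifert surfaces. The singular
and embedded Thurston norms agree \cite[Corollary 6.18]{Ga}, so
$n\ge|p|(2g-1)$. Thus $(2g-1,0)\in\Pi_2$, and likewise
$(0,2g'-1)\in\Pi_4$. Hence there are at least $2(2g-1)(2g'-1)$
transversals.

\subsection{Related Work on Quadrisecants}

Pannwitz \cite{Pa} and Morton and Mond \cite{MM} found lines meeting a
generic non-trivial knot four times, and lines meeting two linked curves
alternately. Pannwitz needed only that each curve be non-contractible in
the complement of the other. Kuperberg \cite{Ku} proved that every
non-trivial tame link in $\R^3$ has four collinear points, but they need
not lie on different components. He conjectured the same for links in a
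topological ball in $\R P^3$; Theorem \ref{T2} confirms this for the links
which it shows to be non-evasive. Denne \cite{De} surveys the subject.
Recently Nikonov \cite{Ni} assembled signed quadrisecants into a homology
class, from which he recovers Viro's count. We know of no earlier
necessary and sufficient condition for evasiveness.

The proof of Theorem \ref{T3} combines Pannwitz's idea of building
singular surfaces from secants with a theorem of Schrijver \cite{Sc};
compare the intersection norms of \cite{CD}. Theorems \ref{T1} and
\ref{T2} rest on the asphericity of link complements. Related uses of
asphericity, which detect homotopy groups of spheres by means of link
groups, appear in \cite{EM,Wu}. The argument of Section \ref{atoroidal} is
close to them in spirit.

\subsection{What Remains Open}

We have not obtained a complete list of evasive links in $\R P^3$. The
remaining links lie in no ball and consist of a loose curve and three
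pairwise non-split curves. The chain above shows that new families occur
among them. We also do not claim that the bound of Theorem \ref{T3} is
always attained.

\section{Proofs}

If there is no transversal, the manifold of lines is divided into four
parts, the $i$th of which consists of lines missing $C_i$. The parts meet
along a one-parameter family of lines in the link complement. We show that
this family is essential, and then locate it in the torus decomposition of
the complement. Theorem \ref{T3} is proved independently in Section
\ref{count}.

Write $P=\R P^3$. Every embedded sphere in $P$ bounds a ball, and every
embedded torus separates $P$. A loop is \emph{odd} if it is
non-contractible in $P$. Lines are odd, and a ball contains no odd loop.
We use the loop and sphere theorems and the prime and JSJ decompositions
in the form given in \cite{AFW}.

\subsection{Spheres and Evasive Positions}

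\begin{Lemma}\label{spheres}
\textup{(i)} If a link contained in a ball is split in $P$, it can be
divided into two parts lying in disjoint balls inside the given ball.

\textup{(ii)} If three curves form a split link, and so do any two of
them, then \textup{(b)} holds.

\textup{(iii)} Every map of $S^2$ to the complement of a non-split link is
null-homologous there.
\end{Lemma}

\begin{proof}
(i) Lift the given ball to $S^3$. A splitting sphere bounds a ball, one of
whose two lifts contains some but not all of the lifted curves. So the
link is split as a link in $S^3$, where the claim is standard.

(ii) A splitting sphere bounds a ball. If this ball contains two curves,
apply (i). If it contains one, an isotopy fixing the other two curves
moves it off a ball which contains one of those two and misses the other.

(iii) As a $\pi_1$-module, $\pi_2$ of the complement is generated by
embedded spheres. Each has the whole link on one side.
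\end{proof}

\begin{Lemma}\label{evade}
Each of \textup{(a)}, \textup{(b)}, \textup{(c)} implies that $C$ is
evasive.
\end{Lemma}

\begin{proof}
(a) The lines meeting three generic curves sweep a compact surface
\cite{Vi}. Shrink the ball containing the fourth curve and move it off
this surface.

(b) Shrink the two balls into small neighborhoods of two points such that
the line through these points misses the third curve. For links in $\R^3$,
both constructions can be made in $\R^3$.

(c) Every Seifert fibration of $P$ is taken by an orientation-preserving
diffeomorphism to the fibration by orbits of an action
$(z,w)\mapsto(e^{irt}z,e^{ist}w)$ with non-zero integers $r,s$ \cite{GL}.
Such a diffeomorphism is isotopic to the identity \cite{Bo}. Suppose that
$k$ of our fibers are among the lines $z=0$, $w=0$. The other $4-k$ fibers
are regular and can be moved independently.

Consider the lines, other than $z=0$ and $w=0$, which meet these $k$
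fibers, with $4-k$ marked points off the two coordinate lines. They form a
manifold of dimension $8-2k$. Taking the fibers through the marked points
maps it to the space of $(4-k)$-tuples of fibers, also of dimension
$8-2k$. The map is constant along the one-dimensional orbits of the
action, so by Sard's theorem its image has measure zero. Hence the four
fibers can be chosen without a transversal. By compactness, their thin
neighborhoods have none either, and the link can be shrunk into these
neighborhoods.
\end{proof}

\subsection{Families of Loops}

Let $A$ be a compact submanifold of $P$. A \emph{family} in $A$ is a
smooth oriented circle bundle $\pi:E\to B$ over a compact oriented
manifold, with a smooth map $e:E\to A$ taking the fibers to odd loops. We
denote it by $B$, and its dimension is that of $B$. A \emph{chain} is a
rational linear combination of families. Two closed one-dimensional chains
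are \emph{bordant} in $A$ if their difference bounds a chain in $A$.

For a form $\eta$ on $A$, let $\hat\eta=\pi_*e^*\eta$ be its integral
along the fibers. The integral of a 2-form over a one-dimensional family
means the integral over its total space.

\begin{Lemma}\label{local}
Let $\eta'$ be a closed 2-form on $A$ with zero integral over every map of
$S^2$. Let $D\subset P$ be open, with all components of $D\cap A$ simply
connected. On the loops in $A$ with base point in $D$ there is a function
$F$ whose increment along a path of such loops is the integral of $\eta'$
over the cylinder swept out. Let $B$ be a two-dimensional chain in $A$,
and let $\eta$ be a 2-form supported in $D$ and closed on the image of
$B$. Then, with a universal sign,
$$\int_B\hat\eta\wedge\hat\eta'=\pm\int_{\p B}F\eta .$$
\end{Lemma}

\begin{proof}
Along a closed path of such loops, the base point describes a contractible
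loop. The torus swept out is therefore homologous to a sphere, and the
integral of $\eta'$ over it is zero. So $F$ exists, and it may be changed
by a constant on each component of its domain.

A point of $e^{-1}(D)$ determines a loop with a base point. Thus $F$ is a
function on $e^{-1}(D)$, and $dF=\pm\pi^*\hat\eta'$. The left hand side
equals $\pm\int_Ee^*\eta\wedge dF$, and Stokes' formula applies.
\end{proof}

Let $\mathcal G_A$ be the local system on $A$ whose stalk at $a$ is the
rational vector space with basis the odd elements of $\pi_1(A,a)$. Put
$$h(A)=H_2(A;\mathcal G_A).$$
Take a closed one-dimensional family $\sigma$, and label each point of its
total space by the homotopy class of the fiber through it. This gives a
class $[\sigma]\in h(A)$, which is zero if $\sigma$ bounds.

\begin{Lemma}\label{bordism}
Let $A$ be a connected 3-manifold whose boundary is a non-empty union of
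tori.

\textup{(i)} If $A$ is irreducible, $\sigma\mapsto[\sigma]$ is an
isomorphism from the group of bordism classes onto $h(A)$. The space
$h(A)$ is spanned by classes coming from the Seifert pieces of the JSJ
decomposition, the JSJ tori and the boundary tori.

\textup{(ii)} Let $\Sigma$ be a system of spheres giving the prime
decomposition of $A$. Every closed one-dimensional chain is bordant to the
sum of a chain in $A\sminus\Sigma$ and a chain lying in the union of
$\Sigma$ and a finite graph.
\end{Lemma}

\begin{proof}
The bordism group is the first rational homology group of the homotopy
quotient of the space of odd free loops by rotations. The component of the
free loop space containing $g$ has as fundamental group an extension of
the centralizer $Z(g)$ by a quotient of $\pi_2(A)$.

In case (i), $A$ is aspherical. The two groups are therefore
$$\bigoplus_{[g]}H_1(Z(g)/\langle g\rangle;\Q)\qquad\text{and}\qquad
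\bigoplus_{[g]}H_2(Z(g);\Q),$$
summed over odd conjugacy classes. By the centralizer theorem of
Jaco--Shalen and Johannson \cite[\S2.5]{AFW}, a non-cyclic $Z(g)$ is
conjugate into the group of a Seifert piece, a JSJ torus or a boundary
torus. This proves the second claim. The group of a Seifert piece is
virtually the product of a free group and $\Z$, so
$Z(g)/\langle g\rangle$ is always virtually free. The Gysin sequence of
the central extension by $\langle g\rangle$ now gives the first claim.

For (ii), a non-cyclic centralizer in a free product is conjugate into a
factor, and cyclic centralizers contribute nothing over $\Q$. The module
$\pi_2(A)$ is generated by the spheres of $\Sigma$. Such a generator is
realized by letting a piece of the loop sweep out a sphere of $\Sigma$,
joined to the loop by a path.
\end{proof}

\begin{Lemma}[Gluing]\label{glue}
Let a compact 3-manifold $A\subset P$ with boundary be the union of $A'$
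and $A''$, meeting along a union $\Theta$ of tori incompressible in $A$.

\textup{(i)} Classes in $h(A')$ and $h(A'')$ with the same image in $h(A)$
come from a single class in $h(\Theta)$.

\textup{(ii)} If every component of $A'$ has boundary outside $\Theta$,
then $h(A'')\to h(A)$ is injective.
\end{Lemma}

\begin{proof}
By incompressibility, $\mathcal G_{A'}$ and $\mathcal G_{A''}$ are direct
summands of the restrictions of $\mathcal G_A$. So (ii) follows from
$H_3(A',\Theta;\mathcal G_A)=0$. Part (i) follows from the Mayer--Vietoris
sequence once we know that $H_2(T;\mathcal G_A)=h(T)$ for each torus
$T\subset\Theta$.

Put $H=\pi_1T$. The space $H_2(T;\mathcal G_A)$ is spanned by the finite
orbits of $H$ acting by conjugation. So we must show that an element $g$
commuting with a finite index subgroup $H_0\subset H$ lies in $H$. Passing
to the prime summand containing $T$, we may assume that $A$ is aspherical.
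It has cohomological dimension at most two, so
$H_1=\langle g,H_0\rangle\cong\Z^2$. The covering space with group $H_1$
contains an embedded torus covering $T$. Its homology class is
$[H_1:H_1\cap H]$ times a generator of the second homology group $\Z$. A
connected closed surface, embedded two-sidedly in an orientable
3-manifold, represents zero or a primitive class. Hence $H_1\subset H$.
\end{proof}

\subsection{The Family Where Four Parts Meet}\label{obstruction}

\emph{From here to the end of Section \ref{atoroidal}, the link $C$ has no
transversal and does not satisfy} (b).

Let $X$ be the closed orientable 4-manifold of oriented lines in $P$. Take
generic smooth functions $f_i$ on $X$ approximating the distance from a
line to $C_i$, and put $X_i=\{f_i=\max_jf_j\}$. Since there is no
transversal, we can choose thin open tubular neighborhoods $N_i$ of the
$C_i$ so that the lines of $X_i$ miss $\overline N_i$. Put
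$$M_I=P\sminus\bigcup_{i\in I}N_i,\qquad M=M_{1234},\qquad
M^i=M\cup N_i.$$

The intersections $X_{i_0\dots i_k}$ of the $X_i$ are manifolds with
corners of codimension $k$. Orient them by the rule
$\p X_{i_0\dots i_k}=\sum_jX_{i_0\dots i_kj}$; the orientations are
antisymmetric in the indices. Put
$$\sigma=X_{1234},\quad B_1=-X_{234},\quad B_2=X_{134},\quad
B_3=-X_{124},\quad B_4=X_{123}.$$
Then $\sigma$ is a closed one-dimensional family in $M$, and $B_i$ is a
family in $M^i$ with $\p B_i=\sigma$.

A \emph{thread} is an embedded arc which passes in order through points
$p_i\in C_i$, is transversal to the tori $\p N_i$, and meets each
$\overline N_i$ in one subarc. Let $D$ be a thin open ball around it. All
components of each $D\cap M_I$ are simply connected. Choose a 3-form
$\omega_i$ with integral $1$ supported near $p_i$. Choose 2-forms
$\eta_{12},\eta_{23},\eta_{34}$, supported in thin balls in $D$ around the
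corresponding subarcs, and define the other $\eta_{ij}$ so that
$$d\eta_{ij}=\omega_j-\omega_i,\qquad \eta_{ij}+\eta_{jk}=\eta_{ik}.$$
The form $\eta_{ij}$ is closed on $M_{ij}$, where it is dual to the subarc
from $p_i$ to $p_j$. Write $b_{ij}=\hat\eta_{ij}$, and put
\begin{equation}\label{Phi}
\Phi=\int_{B_4}b_{12}b_{23}-\int_{B_3}b_{12}b_{24}
+\int_{B_2}b_{13}b_{34}-\int_{B_1}b_{23}b_{34}.
\end{equation}

\begin{Lemma}\label{two}
For every numbering of the curves, $\Phi=\pm2$, independently of the
thread.
\end{Lemma}

\begin{proof}
The form $x=\hat\omega_1$ is Poincar\'e dual to the sphere $X(p)$ of
oriented lines through a point $p$. These lines cover $P$ with degree
$\pm2$, so $\int_Xx^2=\pm\int_{X(p)}x=\pm2$.

Put $b_i=b_{1i}$. On $X_i$ we have $x+db_i=\hat\omega_i=0$. On $X_{ij}$ we
therefore have $db_i=db_j$, and $d(b_ib_j)=b_j\,db_j-b_i\,db_i$. Stokes'
formula, used twice, gives
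\begin{align*}
\int_Xx^2&=\sum_i\int_{X_i}db_i\,db_i
=-\sum_{i<j}\int_{X_{ij}}d(b_ib_j)\\
&=-\sum_{i<j<k}\int_{X_{ijk}}(b_ib_j-b_ib_k+b_jb_k)=-\Phi.\qedhere
\end{align*}
\end{proof}

The four integrands in \eqref{Phi}, taken with their signs, add up to
zero. So adding one and the same chain in $M$ to all the $B_i$ does not
change $\Phi$. Thus \emph{$\sigma$ may be replaced by any chain bordant to
it in $M$}.

\begin{Lemma}\label{order}
The curves can be numbered so that each integral in \eqref{Phi} depends
only on the boundary $\sigma$, and vanishes if $\sigma$ misses $D$.
Consequently, $\sigma$ is not bordant in $M$ to a chain which misses a
connected open set containing all the $\overline N_i$.
\end{Lemma}

\begin{proof}
We number the curves so that, for all $i<j<k$, one of $C_{ij}$, $C_{jk}$,
$C_{ijk}$ is non-split. If there are two disjoint non-split pairs, call
them $C_{12}$ and $C_{34}$. Otherwise, put last the curves which belong to
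no non-split pair. By Lemma \ref{spheres}(ii), a split triple contains a
non-split pair. Its third curve splits from both members of that pair. It
also splits from the fourth curve, since there are no disjoint non-split
pairs. So it comes after the pair, as required.

By Lemma \ref{spheres}(iii), one of $\eta_{ij}$, $\eta_{jk}$ has zero
integral over all spheres in $M_{ijk}$. Now apply Lemma \ref{local}. For
the last claim, choose the thread inside the open set; we would get
$\Phi=0$.
\end{proof}

\subsection{Two Non-Split Pairs}

\begin{Lemma}\label{pairs}
Let $C_{12}$ and $C_{34}$ be non-split. Let $T\subset M$ be a sphere or an
incompressible torus, dividing $P$ into $W\supset C_{12}$ and
$W'\supset C_{34}$. Then $T$ is a torus, and $\sigma$ is not bordant in
$M$ to a sum $\sigma_W+\sigma_{W'}$ of chains lying in $W$ and in $W'$.
\end{Lemma}

\begin{proof}
Choose the thread so that its subarc $\alpha$ from $p_1$ to $p_2$ lies
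inside $W$, and its subarc $\gamma$ from $p_3$ to $p_4$ lies inside $W'$.
If $T$ is a sphere, include it in the system $\Sigma$ of Lemma
\ref{bordism}(ii). Since the pairs are non-split, $\alpha$ and $\gamma$
can be chosen off $\Sigma$ and off the graph. So in both cases, arguing by
contradiction, we may assume that $\sigma$ is $\sigma_W+\sigma_{W'}$ plus
a chain which misses the supports of $\eta_{12}$ and $\eta_{34}$.

Let $F$ and $F'$ be the functions of Lemma \ref{local} for $\eta_{12}$ on
$M_{12}$ and for $\eta_{34}$ on $M_{34}$. The first two terms of
\eqref{Phi} add up to $\pm\int_\sigma F(\eta_{24}-\eta_{23})$, and the
last two add up to $\pm\int_\sigma F'(\eta_{13}-\eta_{23})$. Hence
\begin{equation}\label{split}
\Phi=\pm\int_{\sigma_{W'}}F\eta_{34}\pm\int_{\sigma_W}F'\eta_{12}.
\end{equation}

The first integral involves only loops in $W'$ based near $\gamma$. Since
$\eta_{12}=0$ on $W'$, the value of $F$ on such a loop depends only on its
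class in $\pi_1W'$. If $\pi_1W'\to\pi_1M_{12}$ is injective, different
classes lie in different components of the domain of $F$. We can then take
$F=0$ on all these loops. This covers the case of a sphere, and that of a
torus incompressible in $W'$.

Otherwise $W'$ is a solid torus, or the connected sum of a solid torus and
$P$. Let $k$ be its core, and let $w:\pi_1W'\to\Z$ be the homomorphism
with $w(k)=1$. The kernel of $\pi_1W'\to\pi_1M_{12}$ is normally generated
by a power $k^r$, $r\ne0$. Let $\Delta$ be a singular disk in $M_{12}$
bounded by $k^r$. Integrating $\eta_{12}$ over spanning disks gives a
conjugation invariant homomorphism on the kernel. It therefore equals
$\lambda(\alpha)w$, where $\lambda(\alpha)=\pm(\alpha\cdot\Delta)/r$. So,
adjusting the constants and the sign of $\lambda$, we can take
$F=\lambda(\alpha)w$ on the loops in question.

The first term of \eqref{split} becomes $\lambda(\alpha)m$, where
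$m=\pm\int_{\sigma_{W'}}w\,\eta_{34}$. This $m$ is the intersection number
of $\gamma$ with a rational 2-cycle in $M$. It does not depend on the
thread, because $H_2(P;\Q)=0$. By Alexander duality, some loop in
$W\cap M$ has non-zero linking number with $k$. Adding this loop to
$\alpha$ changes $\lambda(\alpha)$.

The second integral is treated in the same way. Thus
$\Phi=\lambda(\alpha)m+\lambda'(\gamma)m'$, and each of $\lambda$,
$\lambda'$ is either identically zero or non-constant. Since $\Phi$ does
not depend on the thread, both terms vanish. This contradicts Lemma
\ref{two}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{affine}

By Lemma \ref{evade}, and since the conditions are isotopy invariant, it
suffices to show that our link satisfies (a) if it lies in a ball.

No sphere separates two of the curves from the other two. Indeed, both
pairs would be non-split by Lemma \ref{spheres}(ii), contrary to Lemma
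\ref{pairs}.

If $C$ lies in a ball, it must be split. Otherwise the boundary of the
ball gives the prime decomposition of $M$. There are no odd loops inside
the ball. By Lemma \ref{bordism}(ii), $\sigma$ is then bordant to a chain
which meets the interior of the ball only in a graph, contrary to Lemma
\ref{order}.

So one curve splits from the other three, and Lemma \ref{spheres}(i) gives
(a).\qed

\subsection{Locating the Family}\label{locate}

We begin the proof of Theorem \ref{T1}. Assume in addition that no curve
is loose; we must prove (c). By Section \ref{affine}, $C$ is non-split and
does not lie in a ball. Hence $M$ is irreducible. By Lemmas
\ref{bordism}(i) and \ref{order}, the class
$$\tau=[\sigma]\in h(M)$$
is not zero. Its image in each $h(M^i)$ is zero.

Call a JSJ torus or a boundary torus of $M$ \emph{dividing} if it has
curves on both sides. In applications of Lemma \ref{glue}, boundary tori
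are pushed slightly into $M$.

\begin{Lemma}\label{survive}
Let $T$ be a dividing torus with sides $W$ and $W'$, where $W$ contains at
least two curves. Then $T$ is incompressible in $M^i$ for some
$C_i\subset W$.
\end{Lemma}

\begin{proof}
Suppose not. For each $C_i\subset W$, compressing $T$ in $M^i$ gives a
sphere which separates the other curves in $W$ from the curves in $W'$. If
$W$ contains three curves, the fourth is loose. So we may assume that $W$
contains exactly $C_1$ and $C_2$, and that each of them splits from
$C_{34}$. By Lemma \ref{spheres}(ii), $C_{34}$ is non-split.

By Lemma \ref{bordism}(i), $\tau=u+u'$ with $u$ from $h(W\cap M)$ and $u'$
from $h(W'\cap M)$. So $C_{12}$ is split, by Lemma \ref{pairs}. Then
$C_{123}$ and $C_{124}$ are non-split, by Lemma \ref{spheres}(ii). In
particular, $T$ is incompressible in $M^4$. Since $\tau$ vanishes in
$h(M^4)$, Lemma \ref{glue}(i) shows that $u$ comes from $h(T)$. So we may
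assume that $\sigma$ lies in $W'$.

Choose the thread so that $\eta_{12}$ is supported inside $W$. The first
two terms of \eqref{Phi} vanish by Lemma \ref{local}, applied on $M_{123}$
and $M_{124}$ with $\eta=\eta_{12}$. The last two add up to
$\pm\int_\sigma F'\eta_{12}=0$, as in \eqref{split}. This contradicts
Lemma \ref{two}.
\end{proof}

For $T$, $W$, $W'$ as in this lemma, Lemma \ref{glue} applied to $M^i$ has
two consequences.
\begin{itemize}
\item[($*$)] The class $\tau$ does not come from $h(W'\cap M)$. In
particular, it does not come from any dividing torus.
\item[($**$)] If $\tau=u+u'$ with $u$ from $h(W\cap M)$ and $u'$ from
$h(W'\cap M)$, then $u'$ comes from $h(T)$.
\end{itemize}

The dividing tori cut $M$ into \emph{blocks}, which are the vertices of a
tree. Write $\tau$ as a sum of classes coming from Seifert pieces and tori,
as in Lemma \ref{bordism}(i), within the smallest possible subtree of
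blocks. If this subtree had an edge, ($**$) would let us discard the
blocks on one side of it. So $\tau$ comes from a single block $Y$.

By ($*$), each complementary region of $Y$ in $P$ contains just one curve.
Denote these closed regions by $R_i\supset C_i$, and put $T_i=\p R_i$. The
block is a union
$$Y=S\cup R_0,$$
where $S$ is the JSJ piece adjacent to the $T_i$, and $R_0$ is the union
of those complementary regions of $S$ which contain no curve.

\begin{Lemma}\label{solid}
The regions $R_1,\dots,R_4$ are solid tori.
\end{Lemma}

\begin{proof}
If $T_i$ were incompressible in $R_i$, it would be incompressible in
$M^i$. Lemma \ref{glue}(i) would then show that $\tau$ comes from
$h(T_i)$, contrary to ($*$). So $T_i$ compresses to a sphere in $R_i$. The
ball bounded by this sphere cannot contain $Y$, since $Y$ contains odd
loops. Thus the ball lies in $R_i$, and $R_i$ is a solid torus.
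\end{proof}

\subsection{The Case of a Seifert Piece}

Suppose that $S$ is Seifert fibered. A meridian of $R_1$ is not a fiber.
Otherwise, vertical annuli in $S$ capped off with meridian disks of $R_1$
would separate each of $C_2$, $C_3$, $C_4$ from the other two, giving (b).
The same holds for each $R_i$. So the fibration extends to
$$V=S\cup R_1\cup R_2\cup R_3\cup R_4,$$
with the cores of the $R_i$ as fibers. If $R_0$ is empty, this is (c).

Suppose that $R_0$ is not empty. Put
$V_I=V\sminus\bigcup_{i\in I}\operatorname{Int}R_i$ and $V^i=S\cup R_i$.
For non-empty $I$, the Seifert manifold $V_I$ has at least two boundary
tori. So it is aspherical and has incompressible boundary.

Write $\tau=\tau_S+\tau_0$ with $\tau_S\in h(S)$ and $\tau_0\in h(R_0)$.
By Lemma \ref{glue}(ii), $h(V^i\cup R_0)\to h(M^i)$ is injective, so
$\tau_S+\tau_0$ vanishes in $h(V^i\cup R_0)$. By Lemma \ref{glue}(i), some
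$\kappa_i\in h(\p V)$ maps to the image of $\tau_S$ in $h(V^i)$ and to
$-\tau_0$ in $h(R_0)$. The maps $h(\p V)\to h(V_{jk})$ are injective by
Lemma \ref{glue}(ii). Hence all the $\kappa_i$ are equal to one class
$\kappa$.

The class $\tau_S-\kappa\in h(S)$ represents $\tau$ and vanishes in each
$h(V^i)$. By Lemmas \ref{bordism}(i) and \ref{order}, we may therefore
compute $\Phi$ with $\sigma$ in $S$ and with each $B_i$ in $V^i$.

Prolong the thread backwards to a point $p_0$ inside $R_0$, keeping it
transversal to $\p S$, and define $\omega_0$ and $\eta_{0j}$ as before.
The form $\eta_{0j}$ is closed on $V_j$. Substitute
$$b_{ij}b_{jk}=b_{0i}b_{0j}-b_{0i}b_{0k}+b_{0j}b_{0k}$$
into \eqref{Phi}. Then $\Phi$ becomes a sum of six terms
$$\pm\int_{B_i-B_l}b_{0j}b_{0k},\qquad\{i,j,k,l\}=\{1,2,3,4\}.$$
The chain $B_i-B_l$ is closed and lies in the aspherical manifold
$V_{jk}$. So each term vanishes by Lemma \ref{local}, contrary to Lemma
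\ref{two}.

\subsection{The Case of an Atoroidal Piece}\label{atoroidal}

It remains to exclude the case in which $S$ is not Seifert fibered. Then
$$\tau=\tau_0+\tau_1+\tau_2+\tau_3+\tau_4,\qquad
\tau_0\in h(R_0),\quad\tau_i\in h(T_i).$$
Orient $T_i$ as $\p R_i$, and regard $\tau_i$ as a combination of odd
elements of $\pi_1T_i$. Let $K_i$ be the core of $R_i$, and put
$Q_J=P\sminus\bigcup_{j\in J}\operatorname{Int}R_j$.

If the cores $K_j$, $j\in J$, are odd, then none of them lies in a ball,
so $Q_J$ is irreducible. If moreover $|J|\ge2$, then $\p Q_J$ is
incompressible in $Q_J$, and hence in $M_J$. In that case $M_J$ is
aspherical and $\pi_1Q_J\to\pi_1M_J$ is injective.

\begin{Lemma}\label{odd}
All four cores are odd.
\end{Lemma}

\begin{proof}
It suffices to show that $\tau_1,\dots,\tau_4$ are non-zero. By Lemma
\ref{order}, $\tau_j\ne0$ for some $j\ge1$. Let $i,j,k$ be distinct. Take
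an arc in $M$ from $\p N_j$ to $\p N_k$ which crosses $\p S$ only once in
$T_j$ and once in $T_k$. Intersecting with this arc gives a homomorphism
$h(M^i)\to\Q[\pi_1M^i]$. Since $\tau$ vanishes in $h(M^i)$, the images of
$\tau_j$ and $\tau_k$ in $\Q[\pi_1M^i]$ are conjugate.

By Lemma \ref{survive}, choose $i\ne j$ with $T_j$ incompressible in
$M^i$. Then $\tau_k$ and $\tau_l$ are non-zero, where $k,l$ are the two
remaining indices. Now $K_j$ and $K_k$ are odd, so $T_j$ is incompressible
in $M_{jk}$, and hence in $M^l\subset M_{jk}$. The same argument in $M^l$
gives $\tau_i\ne0$.
\end{proof}

\textbf{Lines through a point.}
Homology now has integer coefficients. Fix a generic point $p\in N_1$. Let
$\Omega A$ be the space of odd loops based at $p$ in the interior of $A$.
A map of a closed oriented surface $\Sigma$ to $\Omega P$ gives a map
$\Sigma\times S^1\to P$. Its degree defines a homomorphism
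$$\deg:H_2(\Omega P)\to\Z.$$
The values of $\deg$ are \emph{even}, since the map factors through the
suspension of $\Sigma$ and lifts from there to $S^3$. The reversal $\rho$
of loops changes the sign of $\deg$. Also, $\deg$ vanishes on each
$H_2(\Omega M_j)$, because these loops miss $C_j$.

Put
$$\mathcal O=\Omega M_2\cup\Omega M_3\cup\Omega M_4,\qquad
\mathcal O'=\Omega Q_2\cup\Omega Q_3\cup\Omega Q_4.$$
The double and triple intersections in these covers have weakly
contractible components. The Mayer--Vietoris spectral sequence therefore
gives an exact sequence
$$\bigoplus_jH_2(\Omega M_j)\to H_2(\mathcal O)
\xrightarrow{\ \delta\ }
\ker\Bigl(H_0(\Omega M_{234})\to\bigoplus_{j<k}H_0(\Omega M_{jk})\Bigr).$$
Since the $Q_j$ are aspherical as well, the corresponding map $\delta$ for
$\mathcal O'$ is an isomorphism onto the corresponding kernel.

No line through $p$ belongs to $X_1$. So $X(p)$ is a cycle in
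$\mathcal O$, with $\deg X(p)=\pm2$ and $\rho[X(p)]=-[X(p)]$. The element
$z=\delta[X(p)]\in\Z[\pi_1M_{234}]$ is, up to sign, the signed sum of the
classes of the lines of $B_1$ through $p$. Intersect $B_1$ with an arc from
$p$ to $\p N_2$ which crosses $\p S$ only once in $T_1$ and once in $T_2$.
Since $\p B_1=\sigma$, we get
$$z=\pm(\tau_1-\tau_2),$$
where $\tau_1$ and $\tau_2$ are transported to $p$ along the arc.

Thus $z$ lies in the subring $\Z[\pi_1Q_{234}]$. By injectivity, it
vanishes in each $\Z[\pi_1Q_{jk}]$. So it determines a class
$\zeta\in H_2(\mathcal O')$, and the exact sequence shows that
$$\deg\zeta=\pm2,\qquad\rho\zeta=-\zeta.$$

\textbf{Splitting the class in two.}
The linking number of two odd loops is a half-integer which is not an
integer, so it is never zero. Orient the cores so that $\lk(K_1,K_2)$ and
$\lk(K_1,K_3)$ are positive.

In $\Q[\pi_1Q_{23}]$ we have $\tau_1=\tau_2$. The group $\pi_1T_2$ injects
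into $\pi_1Q_{23}$, and $\tau_1$ is a combination of powers of $K_1$.
Hence every element $g$ occurring in $z$ becomes a power of $K_1$ in
$\pi_1Q_{23}$. So $\lk(g,K_2)$ and $\lk(g,K_3)$ are non-zero and have the
same sign. Write $z=z_++z_-$ according to this sign.

Each pair $\{j,k\}\subset\{2,3,4\}$ contains $2$ or $3$, so the sign is
determined by the image of $g$ in $\pi_1Q_{jk}$. Therefore $z_+$ and $z_-$
vanish separately in each $\Z[\pi_1Q_{jk}]$. They determine classes
$\zeta_\pm\in H_2(\mathcal O')$ with $\zeta=\zeta_++\zeta_-$. Reversal
changes the sign of linking numbers, so $\zeta_-=-\rho\zeta_+$. Then
$$\pm2=\deg\zeta=2\deg\zeta_+\equiv0\pmod4,$$
which is impossible. Together with Lemma \ref{evade}, this proves Theorem
\ref{T1}.\qed

\subsection{Proof of Theorem \ref{T3}}\label{count}

We use Schrijver's theorem \cite{Sc}. Let a graph with all degrees even be
embedded in a closed orientable surface. Then its edges can be partitioned
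into closed curves with the following property. For every free homotopy
class, the least number of crossings of the graph by a curve in that class
avoiding the vertices is the sum of the geometric intersection numbers of
the class with those closed curves.

Parametrize $C_1$ and $C_3$ with period $1$, and lift the parametrizations
to maps $c_1,c_3:\R/2\Z\to S^3$. For $(s,t)$ in the torus
$\mathbb T=(\R/2\Z)^2$ and $\varepsilon=\pm1$, project to $P$ the shortest
arc from $c_1(s)$ to $\varepsilon c_3(t)$. The two values of $\varepsilon$
give the two complementary segments of a line joining $C_1$ to $C_3$. For
$j=2,4$, let $\Gamma_j^\varepsilon\subset\mathbb T$ be the set of points
whose $\varepsilon$-segment meets $C_j$.

A small perturbation does not change the number $N$ of transversals with
the given cyclic order. After it, each $\Gamma_j^\varepsilon$ is a generic
image of a closed 1-manifold, and so a graph with even degrees. A
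transversal has the given cyclic order exactly when it meets $C_2$ and
$C_4$ in complementary segments. It corresponds to four points of
$\mathbb T$. Hence
\begin{equation}\label{four}
4N=\sum_{\varepsilon=\pm1}
|\Gamma_2^\varepsilon\cap\Gamma_4^{-\varepsilon}|.
\end{equation}

A closed curve in $\mathbb T$ has a class $(p,q)\in(2\Z)^2$. Its
$\varepsilon$-segments form a homotopy from the $p$-fold $C_1$ to the
$q$-fold $C_3$. So if it is transversal to $\Gamma_j^\varepsilon$, it
crosses this graph at least $n_j(p,q)$ times.

Decompose $\Gamma_2^\varepsilon$ by Schrijver's theorem into curves of
classes $(p_k,q_k)$. Put $e_k=\frac14(q_k,p_k)$, and let
$\Pi=\sum_k[-e_k,e_k]$. For all even $p,q$,
$$\max_{(\xi,\eta)\in\Pi}(p\xi-q\eta)
=\sum_k\tfrac14|pq_k-qp_k|\ge n_2(p,q).$$
Hence $\Pi\supset\Pi_2$. The $k$th curve crosses $\Gamma_4^{-\varepsilon}$
at least
$$n_4(p_k,q_k)\ge\max_{(\xi,\eta)\in\Pi_4}(p_k\xi-q_k\eta)
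=2\mathcal V([-e_k,e_k],\Pi_4)$$
times. Summing over $k$, we find that each of the two terms in
\eqref{four} is at least
$2\mathcal V(\Pi,\Pi_4)\ge2\mathcal V(\Pi_2,\Pi_4)$. Thus
$N\ge\mathcal V(\Pi_2,\Pi_4)$.\qed

\end{document}
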